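# Impossibility of No-Regret in Multi-Agent Bidding without Complexity Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ budget-constrained bidders who pace their bids over $T$ second-price auctions with i.i.d. items. Giving all of them no-regret at once is known to be PPAD-hard. We prove an impossibility theorem that needs no complexity assumption. Every dynamic that learns from auction outcomes and carries $S$ bits between auctions leaves some bidder, in some market, with regret or overspending at least $T^{1-O(1/\log n)}/\mathrm{poly}(n,S)$. This holds for all horizons from $\mathrm{poly}(n,S)$ to $2^{n^{\Omega(1)}}$, even for centralized dynamics with unlimited computing power.

The restriction on memory cannot be dropped. On a class of markets that contains our hard instances, $\tilde O(nT^{2/5})$ bits suffice for regret $\tilde O(nT^{4/5})$. So polynomially vanishing joint regret is possible with memory polynomial in $T$, and impossible with less. A single bidder needs only $O(\log T)$ bits.

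## 1 Introduction

Advertising platforms manage budgets through pacing. A controller multiplies an advertiser's values by a number, watches the resulting payments, and corrects the number. These controllers are small: dual descent stores one multiplier and a spending total, and a PID controller stores a few more numbers.

For one bidder facing stationary competition, this is enough for $O(\sqrt T)$ regret against the best purchases in hindsight [BG19, BLM23]. On a platform, however, the competitors are controllers too. Gaitonde et al. [GLL+23] left open whether all of them can have vanishing regret together.

Yang, Kumar and Kroer [YKK26] gave a conditional answer: no polynomial-time dynamic achieves this unless PPAD has efficient randomized algorithms. They also observed linear regret in simulations of two families of controllers. Their theorem identifies computation as an obstacle, and leaves open whether more computing power or faster equilibrium solvers would rescue pacing controllers. We ask:

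> *Is joint no-regret impossible for pacing controllers regardless of how much they can compute?*

### 1.1 Our Contributions

**Unconditional impossibility of joint no-regret.** We allow any dynamic that observes the winner, the winner's value and the price of each auction. It may coordinate all bidders and perform arbitrary computations. We count only the bits that it keeps between auctions.

**Theorem 2 (Informal).** *For every $\delta>0$, no dynamic with $\mathrm{poly}(n)\,T^{o(1)}$ bits of memory guarantees every bidder regret and overspending at most $\mathrm{poly}(n)\,T^{1-\delta}$.*

The memory may exceed the size of an approximate equilibrium by any polynomial factor in $n$. The theorem covers finite-precision implementations of dual mirror descent, PID control, and their optimistic and momentum variants, under any tuning. For decentralized controllers with $n^{o(1)}$ bits each, we recover the $T/n^{\varepsilon}$ bound of [YKK26] with no assumption (Corollary 4.2).

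**Memory is the obstacle.** With enough memory and unlimited computation, auction outcomes reveal an approximate equilibrium in polynomially many rounds (Theorem 3). Thus a purely informational argument cannot prove Theorem 2.

**A market that must be remembered.** We hide polynomially many passwords in the value distribution. Outcomes reveal almost nothing about a password unless the dynamic already has the passwords that unlock it. They are arranged so that a learner who cannot store many of them must rediscover them superpolynomially often. An equilibrium of the market, on the other hand, always displays the last password.

**Scope.** We treat utility maximizers with budgets. Our result is incomparable with that of [YKK26], which is conditional but also covers ROI targets and efficient dynamics that know the distribution. We do not know whether Theorem 2 extends to dynamics that can record the entire value vector, including all losing values.

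### 1.2 Related Work

**Complexity and dynamics of pacing.** Second-price pacing equilibria exist [CKSS22] and are PPAD-hard to approximate [CKK24, Liu26]. We use the idea from [CKK24] of building gates from bidders who set each other's prices. We also use the observation of [YKK26] that low regret forces multipliers to concentrate. Particular dynamics can cycle [PPS+24], while convergence is known under additional market conditions [BG19, AK26].

**Unconditional barriers in games.** Hart and Mas-Colell [HM03] rule out convergence for a class of uncoupled dynamics. Exponential communication and query bounds [HM10, Bab16] use games whose descriptions are exponentially long. Concisely described games can be solved with polynomially many queries [GR16]. Theorem 3 is a result of the latter kind, and uses the multiplicative weights method of [HR10].

**Learning with little memory.** Memory lower bounds are known for parity learning [Raz16], prediction with experts [PR23] and convex optimization [MSSV22]. To our knowledge, none was known for multi-agent bidding. Our proof adapts several established tools:

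- pebbling trade-offs [CS82, LT82] and their translation to memory bounds [DNW05];
- reversible computation along a verifiable line [Ben89, BPR15];
- embeddings of paths in fixed-point problems [HPV89, Rub16], with the averaging technique of [DGP09];
- the hardness of finding parities from low-information observations [BFJ+94, SVW16].

We prove the versions that we need. The new step is to realize a hidden membership oracle inside an i.i.d. auction market, so that an equilibrium can consult it while a learner gains nothing beyond membership queries.

## 2 Preliminaries

**Repeated auctions.** A market consists of per-round budgets $\rho_i>0$ and a distribution $F$ on $[0,1]^n$. In round $t$, bidder $i$ bids $\alpha_{i,t}v_{i,t}$, where $\alpha_{i,t}\in[0,1]$. A bidder with $\rho_i\ge1$ can never overspend and uses multiplier $1$. This is less restrictive than the convention $\alpha_{i,t}\in[\rho_i,1]$ of [YKK26].

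Let $d_{i,t}=\max_{j\ne i}\alpha_{j,t}v_{j,t}$, and let $x_{i,t}\in\{0,1\}$ indicate a win. Bidder $i$ gains $u_{i,t}=x_{i,t}v_{i,t}$ and pays $c_{i,t}=x_{i,t}d_{i,t}$.

> **Setting 1: A dynamic with $S$ bits of memory.** The dynamic has a state in $\{0,1\}^S$ and free access to a read-only random tape. For $t=1,\dots,T$:
>
> 1. It chooses $\vec\alpha_t$ as a function of $t$, the state and the tape.
> 2. Values $\vec v_t\sim F$ are drawn independently, and one highest bidder wins. Tie-breaking may depend on $t$, the state, the tape and $\vec v_t$. If all bids are zero, the item may go unsold.
> 3. It observes the *outcome*: the winner, the winner's value and the price.
> 4. It computes its next state from $t$, the state, the tape and the outcome.

These functions and the initial state are arbitrary. They may depend on $n$, $T$ and the budgets, but not on $F$. A dynamic is *decentralized* if each bidder has its own state, sees only its own $(x_{i,t},u_{i,t},c_{i,t})$, and ties are broken uniformly at random.

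**An individual bidder's regret.** The benchmark is the hindsight knapsack
$$\mathrm{OPT}_i=\max_{x\in\{0,1\}^T}\Big\{\sum_t(v_{i,t}-d_{i,t})x_t:\ \sum_td_{i,t}x_t\le T\rho_i\Big\}.$$
We write
$$\mathrm{Regret}_i=\mathrm{OPT}_i-\sum_t(u_{i,t}-c_{i,t}),\qquad \mathrm{Over}_i=\Big(\sum_tc_{i,t}-T\rho_i\Big)_+.$$
The *loss* of a dynamic on a market is the largest of $\mathbb E[\mathrm{Regret}_i]$ and $\mathbb E[\mathrm{Over}_i]$ over all bidders. Vector norms are $\ell_\infty$ norms, and $\log$ is base $2$.

## 3 A General Memory Lower Bound

We first construct a search problem that is hard for learners with bounded memory. Proofs for this section are in Appendix A.

**Locked chains.** Fix integers $k\ge7$ and $W\ge1$, and let $R=2W-1$. A *node* is a triple $(h,j,p)$ with level $h\in[k]$, chain $j\in\{0,\dots,W-1\}$ and position $p\in\{0,\dots,R\}$. Nodes at position $0$ are *public* and have label $0^k$. Every other node $\nu$ has an independent uniform label $\lambda(\nu)\in\{0,1\}^k$. We call $(h,j,R)$ the *end* of its chain, and $(k,0,R)$ the *target*.

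An *arc* is an ordered pair of adjacent nodes in one chain. If its level is $h\ge2$ and its positions are $2i$ and $2i+1$, in either order, its *guard* is the end $(h-1,i,R)$. All other arcs have the public guard $(1,0,0)$. Walking the full length of a chain therefore requires every end of the level below.

**Definition 3.1.** The set $\Lambda$ contains the following strings:

- $(\mathsf{check},\nu,\lambda(\nu))$, for every node $\nu$;
- $(\mathsf{move},\nu,\nu',\lambda(\nu),\lambda(\nu''),b,\lambda(\nu')_b)$, for every arc $(\nu,\nu')$ with guard $\nu''$ and every $b\in[k]$.

We encode these with a common length $K=2k+O(\log(kW))$. The size $M=|\Lambda|$ does not depend on the labels, and $2kW^2\le M\le6k^2W^2$.

A *query algorithm* asks, in each step, whether a string belongs to $\Lambda$. As in Setting 1, its query and state update are arbitrary functions of the step number, its state and a random tape, and the update also depends on the answer. It *finds the target* if it queries the check string of the target.

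**Theorem 1.** *Suppose $W>4(S'+k)$. A query algorithm with $S'$ bits of memory and at most $2^k/100$ queries finds the target with probability at most $0.03$ over the labels and the tape.*

Given much more time, the target can be reached while holding only one label per level. Each state of this walk can be verified and each step reversed.

**Lemma 3.1.** *There are distinct strings $w_0=0,w_1,\dots,w_L\in\{0,1\}^r$, with $L\ge1$ and $r=O(k^2+k\log W)$, such that $w_L$ contains the target label in a fixed place. A label-independent algorithm with membership queries to $\Lambda$ can, in time $\mathrm{poly}(r)$, test whether a string is one of the $w_j$, recognize $w_L$, and compute the neighbors of $w_j$ in the sequence.*

## 4 Impossibility for Utility Maximizers with Budgets

Section 4.1 gives the lower bound and Section 4.2 its converse. Proofs are in Appendix B.

### 4.1 Memory Complexity of Joint No-Regret

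**Theorem 2.** *There are absolute constants $c,C,n_0>0$ with the following property. Let $n\ge n_0$, $S\ge1$ and $(nS)^{32}\le T\le2^{n^c}$. For every dynamic with $S$ bits of memory, there is a market with $n$ bidders on which its loss exceeds*
$$\frac{T^{1-C/\log n}}{n^6S^8}.$$
*In this market all budgets are at least $1/(4n)$, and all values lie in a set of at most $T$ numbers that depends only on $n,S,T$.*

When $T$ is polynomial in $n$, the factor $T^{C/\log n}$ is a constant.

**Corollary 4.1.** *Let $A\ge1$, $0<\delta\le1/4$ and $0\le\beta<\delta/8$. No family of dynamics with $n^AT^\beta$ bits of memory has loss at most $n^AT^{1-\delta}$ for all $n$, all $T$, and all markets with budgets at least $1/(4n)$.*

**Corollary 4.2.** *Fix $\varepsilon\in(0,1)$ and $a\ge1$. For large $n$ and every $T\in[n,n^a]$, every decentralized dynamic with at most $n^{\varepsilon/100}$ bits per bidder has loss greater than $T/n^\varepsilon$ on some market.*

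The proof of Theorem 2 has three steps.

**Low regret solves a threshold network.** We use a variant of threshold games [PP21] in which inputs are combined by a maximum, as competing bids are.

**Definition 4.1.** A *threshold network* has variables $y_1,\dots,y_N$ and a margin $\gamma\in(0,1/10]$. Variable $i$ has a threshold $\theta_i\in[0,1]$ and a distribution $\mathcal D_i$ over nonempty subsets of $[N]\setminus\{i\}$. Let $f_i(y)=\mathbb E_{I\sim\mathcal D_i}[\max_{j\in I}y_j]$. A vector $y\in[0,1]^N$ is a *solution* if, for every $i$,
$$f_i(y)\le\theta_i-\gamma\ \Rightarrow\ y_i=1,\qquad f_i(y)\ge\theta_i+\gamma\ \Rightarrow\ y_i=0.$$

The *market of the network* has bidders $0,\dots,N$. Put $g=1/(8N^2)$ and $\iota=1/\lceil25/\gamma\rceil$. Each bidder $i\ge1$ owns the following items, on which $v_i=1$.

| Item | Probability | Other nonzero values |
|---|---|---|
| Floor | $1/(2N)$ | $v_0=1/2$ |
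| Grid, one for each $j\in[1/\iota]$ | $g\iota^2$ each | $v_0=j\iota$ |
| Gate | $g$ | $v_j=1/4$ for $j\in I$, where $I\sim\mathcal D_i$ |

With the remaining probability all values are zero. The budgets are
$$\rho_0=1,\qquad\rho_i=\frac1{4N}+\frac{g(1+\theta_i)}8.$$
The floor item keeps the best multiplier of bidder $i$ above or at $1/2$. The grid items penalize deviations from that multiplier. The gate item makes spending depend on the inputs.

**Lemma 4.1.** *Let $\epsilon=\gamma^4/(10^9N^5)$ and $T\ge\epsilon^{-3}$. If a dynamic has loss at most $\epsilon T$ on this market, then with probability at least $1/2$ there is a round $t$ in which $(2\alpha_{i,t}-1)_{i\in[N]}$ is within $\gamma$ of a solution.*

**Hiding an oracle in the prices.** From now on, with $n,S,T$ as in Theorem 2, set
$$k=\lceil\log(2600n^3T^3)\rceil,\qquad W=4(S+3k)+1,\qquad m=\lfloor\tfrac12\log n\rfloor.$$
Pad strings of length $K$ and split them into $B=\lceil K/m\rceil$ blocks of $m$ bits. Here $K=O(k)$ and $B=O(\log T/\log n)$.

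Let $U$ be the uniform distribution on pairs $(a,\sigma)\in\{0,1\}^{Bm}\times\{0,1\}^B$. For $z\in\{0,1\}^{Bm}$, define
$$\psi_z(a,\sigma)=(-1)^{\langle a,z\rangle+\sigma_1+\dots+\sigma_B}.$$
These functions are orthonormal under $U$. Let $P_z$ have density $1+\psi_z$ with respect to $U$, and let $P_\Lambda=\frac1M\sum_{z\in\Lambda}P_z$.

To query a string $z$, the network computes the $2B\cdot2^m$ *literals*
$$\ell(b,a',\sigma')=\langle a',z^{(b)}\rangle\oplus\sigma',\qquad b\in[B],\ a'\in\{0,1\}^m,\ \sigma'\in\{0,1\},$$
where $z^{(b)}$ is the $b$th block. A *membership variable* draws $(a,\sigma)\sim P_\Lambda$ and takes $I=\{\ell(b,a^{(b)},\sigma_b):b\in[B]\}$.

All literals in $I$ vanish exactly when $\sigma_b=\langle a^{(b)},z^{(b)}\rangle$ for every $b$. Under $P_{z'}$ this has probability
$$2^{-B}\big(1+\mathbb E_a(-1)^{\langle a,z+z'\rangle}\big)=2^{-B}\big(1+\mathbb I[z=z']\big).$$
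The input to the membership variable is therefore $f=1-2^{-B}(1+\mathbb I[z\in\Lambda]/M)$. With
$$\gamma=\frac{2^{-B}}{2M},\qquad\theta=1-2^{-B}-\gamma,\tag{1}$$
the variable equals $\mathbb I[z\in\Lambda]$ in every solution in which its literals are correct.

**Lemma 4.2.** *For large $n$, there is a network with margin (1) and $N\le\sqrt n\,k^{O(1)}$ variables that depends on the labels only through the distributions of its membership variables. There is also a label-independent decoder that maps every vector within $\gamma$ of a solution to the target label.*

**From auctions to queries.** One outcome is too coarse to correlate with many of the functions $\psi_z$. This lets us replace each auction by membership queries.

**Lemma 4.3.** *Suppose the market of this network has $n$ bidders. For every dynamic with $S$ bits, there is a query algorithm with $S+2k$ bits and at most $26n^3T^3$ queries with the following property. For every labeling, if the decoder recovers the target label from some round of the dynamic with probability $p$, then the algorithm finds the target with probability at least $p-1/10$.*

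### 4.2 Joint No-Regret with Large Memory

**Theorem 3.** *Let $X\subset[0,1]^n$ be a known finite set with $|X|\ge2$, and let $\epsilon\in(0,1)$. There is a dynamic with $O\big((\epsilon^{-2}\log|X|+n)\log(2nT/\epsilon)\big)$ bits of memory whose loss, on every market supported on $X$ with budgets at least $\rho\in(0,1]$, is*
$$O\big(\epsilon T/\rho+\sqrt T+\epsilon^{-4}\log|X|\log(2nT)\big).$$

For the markets of Theorem 2 we have $\log|X|\le n\log T$ and $\rho=1/(4n)$. Taking $\epsilon=T^{-1/5}$ gives loss $\tilde O(nT^{4/5})$ with $\tilde O(nT^{2/5})$ bits. This dynamic is not computationally efficient, in agreement with [YKK26].

## A Missing Proofs of Section 3

### A.1 Proof of Theorem 1

Fix the tape. Let $Q\le2^k/100$ be the number of queries, and put $G=S'+k$.

A check query *lists* $\nu$. A move query lists $\nu$ and the guard, and has *destination* $\nu'$. A query is *authentic* if it is well formed and the labels of its listed nodes are correct, whatever its final bit. Queries that are not authentic are answered negatively.

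Consider a run that starts at a given step in a given state. Initially only public nodes are *exposed*. An authentic query exposes its listed nodes and its destination. A listed node of an authentic query is *guessed* if it was not exposed earlier. A step with a guessed node is a *guess step*, and has at most two guessed nodes.

**Few guesses occur.** For a fixed starting step and state, and any $G'\ge1$, we claim that
$$\Pr[\text{at least }G'\text{ guess steps}]\le(Q2^{-k})^{G'}.\tag{2}$$

Fix a set of $G'$ steps, called the hint. A predictor simulates the run while keeping a table of labels, initially the public ones.

- At a hinted step, it announces the claimed labels of the listed nodes that are missing from its table, and enters them. It gives up if there is no such node.
- At any other step, it answers negatively if a listed node is missing from the table.
- It answers the remaining queries using the table. For a move query whose listed labels match the table, it first reads the true label of the destination if that label is missing.

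The predictor never reads a label that it announces, and its behavior depends only on the labels it reads. So the probability that it makes at least $G'$ announcements, with the first $G'$ all correct, is at most $2^{-kG'}$. If the hint consists of the first $G'$ guess steps, the simulation is faithful through those steps and this event occurs. A union bound over hints proves (2).

Apply (2) with $G'=G$ to all $Q\,2^{S'}\le2^G$ pairs of starting step and state. Apply it also with $G'=1$ to the initial state. Except with probability $2^G100^{-G}+0.01\le0.03$, both of the following hold:

1. Every interval of the actual run, with exposure restarted at its beginning, has fewer than $G$ guess steps.
2. The whole run has no guess step.

Assume both. For an interval $I$, let $E(I)$ be the set of nodes listed by, or destinations of, authentic queries in $I$. This set is the union of the corresponding sets for the two halves of $I$.

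**A missing end cuts every chain.** Suppose $h\ge2$ and some end $(h-1,i,R)$ is not in $E(I)$. Then no authentic query in $I$ moves between positions $2i$ and $2i+1$ at level $h$.

Take a level-$h$ chain whose end is in $E(I)$. Consider the first step of $I$ that exposes one of its nodes at a position greater than $2i$. If that node is listed, it is guessed. Otherwise it is the destination of a move from another node at a position greater than $2i$, and that other node is guessed. Hence every such chain contains a node guessed in $I$.

**Induction on the level.** We show that if $|I|\le2^{h-1}$, then $E(I)$ contains at most $2G$ ends of level $h$. For $h=1$, one query involves at most $3\le2G$ nodes.

For $h\ge2$, apply the hypothesis to the two halves of $I$. At most $4G<W$ ends of level $h-1$ lie in $E(I)$, so one is missing. By the cut argument, each level-$h$ end in $E(I)$ requires a guessed node on its own chain. Property 1 allows at most $2G$ such nodes.

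Finally, the whole run has length at most $2^{k-1}$, so some end of level $k-1$ is missing from it. Finding the target would require a guess, which property 2 excludes. ∎

### A.2 Proof of Lemma 3.1

Order $\{0,\dots,R\}^k$ by the reflected Gray code. The list for $h$ digits is built by appending $p_h=0,1,\dots,R$ in turn to the list for $h-1$ digits, which is traversed forward when $p_h$ is even and backward when it is odd.

The first tuple is zero and the last has $p_k=R$. Consecutive tuples differ by one in a single digit, and the recursion computes neighbors in polynomial time. For $h\ge2$, the construction also gives two facts:

- When $p_h$ changes between $2i$ and $2i+1$, we have $p_{h-1}=R$.
- When $p_h$ changes between $2i+1$ and $2i+2$, we have $p_{h-1}=0$.

For each tuple, form the string consisting of the tuple and the labels of the nodes
$$(h,\lfloor p_{h+1}/2\rfloor,p_h),\qquad h\in[k],$$
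where $p_{k+1}=0$. These strings are $w_0,\dots,w_L$. The first is zero, the last contains the target label, and $k$ check queries test validity.

When $p_h$ changes, the level-$h$ node moves along an arc. In the first case above, the level-$(h-1)$ node stays fixed and is the guard of this arc. In the second case, its label is $0^k$ before and after the move, and the guard is public. The guard is also public when $h=1$. So only one label changes, and $k$ move queries determine it in either direction. ∎

## B Missing Results and Proofs of Section 4

### B.1 Proof of Lemma 4.1

Fix a bidder $i\ge1$. Write $\mathbb E_t$ for expectation over the round-$t$ item, given the tape and the past. Define
$$D(\mu)=T\rho_i\mu+\sum_t\big(v_{i,t}-(1+\mu)d_{i,t}\big)_+,$$
and let $\bar D(\mu)$ be the same expression with $\mathbb E_t$ applied to each summand. Let $\mu_i$ be the smallest minimizer of $\bar D$ on $[0,\infty)$, and put $\alpha_i^*=1/(1+\mu_i)$.

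**The hindsight multiplier.** Define
$$e_i^<(\alpha)=\frac1T\sum_t\mathbb E_t\big[d_{i,t}\,\mathbb I[d_{i,t}<\alpha v_{i,t}]\big],$$
and define $e_i^\le$ with a weak inequality. The one-sided derivatives of $\bar D$ give
$$e_i^<(\alpha_i^*)\le\rho_i,\qquad\qquad\alpha_i^*<1\ \Rightarrow\ e_i^\le(\alpha_i^*)\ge\rho_i.\tag{3}$$
For $\alpha<1/2$ the floor item is not demanded, so $e_i^\le(\alpha)\le Ng+g\iota<1/(4N)\le\rho_i$. Hence $\alpha_i^*\ge1/2$ and $\mu_i\le1$.

**Regret bounds the cost of wrong decisions.** An optimal fractional knapsack solution has at most one fractional item. By duality, $\mathrm{OPT}_i\ge\min_\mu D(\mu)-1$. This minimum is attained in $[0,1/\rho_i]\subseteq[0,4N]$, because $D(0)\le T$.

For fixed $\mu$, the difference $D(\mu)-\bar D(\mu)$ is a sum of martingale differences in $[-1,1]$. It is $2T$-Lipschitz in $\mu$. The Azuma–Hoeffding maximal bound on a grid of spacing $1/T$ gives
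$$\mathbb E\sup_{\mu\in[0,4N]}|D(\mu)-\bar D(\mu)|\le\sqrt{2T\ln(8NT+2)}+2.\tag{4}$$

Let $\bar u_t=\mathbb E_t[u_{i,t}]$ and $\bar c_t=\mathbb E_t[c_{i,t}]$. Define
$$\mathcal L_{i,t}=\mathbb E_t\Big[\big(v_{i,t}-d_{i,t}/\alpha\big)_+-x_{i,t}\big(v_{i,t}-d_{i,t}/\alpha\big)\Big]\Big|_{\alpha=\alpha_i^*}.$$
The expression inside the expectation is nonnegative on every item. Expanding the definitions,
$$\sum_t\mathcal L_{i,t}=\bar D(\mu_i)-\sum_t(\bar u_t-\bar c_t)+\mu_i\Big(\sum_t\bar c_t-T\rho_i\Big).$$
Now use $\mu_i\le1$, the bound (4), and $\mathbb E|\sum_t(\bar c_t-c_{i,t})|\le\sqrt T$. We obtain
$$\mathbb E\sum_t\mathcal L_{i,t}\le\mathbb E[\mathrm{Regret}_i]+\mathbb E[\mathrm{Over}_i]+\sqrt{2T\ln(8NT+2)}+\sqrt T+3\le3\epsilon T.\tag{5}$$
The last inequality holds because $T\ge\epsilon^{-3}$ implies $\epsilon T\ge T^{2/3}$ and $T\ge10^{27}N$.

**The multipliers concentrate.** Call round $t$ *stray* if $|\alpha_{i,t}-\alpha_i^*|>2\iota$ for some $i\ge1$.

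If $\alpha_{i,t}$ is too low, bidder $i$ loses a grid item priced in $[\alpha_i^*-2\iota,\alpha_i^*-\iota]$. If it is too high, the bidder wins one priced in $[\alpha_i^*+\iota,\alpha_i^*+2\iota]$. In both cases $\mathcal L_{i,t}\ge g\iota^2\cdot\iota$.

By (5), the expected fraction of stray rounds is at most $3N\epsilon/(g\iota^3)$. Since $\iota\ge\gamma/26$, this is at most $g\iota/2$. By Markov's inequality, with probability at least $1/2$ the fraction is at most $g\iota$. Assume this event.

**The network is solved.** Put $y_i=2\alpha_i^*-1\in[0,1]$. In a round that is not stray, every multiplier exceeds $1/4$. At any $\alpha\in[1/2,1]$, bidder $i$ then demands its own gate items and no other gate items. Its expected price on them is within $\iota/2$ of $(1+f_i(y))/8$.

Grid items contribute at most $g\iota$ to spending, and stray rounds cause an error of at most $g\iota$. Therefore $e_i^\le(\alpha)$ for $\alpha\in[1/2,1]$, and $e_i^<(\alpha)$ for $\alpha\in(1/2,1]$, are within $3g\iota<g\gamma/8$ of
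$$\frac1{4N}+\frac{g(1+f_i(y))}8=\rho_i+\frac g8\big(f_i(y)-\theta_i\big).$$

If $f_i(y)\ge\theta_i+\gamma$, the first part of (3) forces $\alpha_i^*=1/2$. If $f_i(y)\le\theta_i-\gamma$, the second part forces $\alpha_i^*=1$. So $y$ is a solution. In any round that is not stray, $|2\alpha_{i,t}-1-y_i|\le4\iota\le\gamma$ for all $i\ge1$. ∎

### B.2 Lemma B.1 and Its Proof

**Lemma B.1.** *For the sequence of Lemma 3.1, there is an $O(1)$-Lipschitz map $\Phi$ from $[0,1]^{2r}\times[-1,1]^2$ to itself with the following properties. Identify the last two coordinates with a complex number.*

1. *If $\Phi(\xi,\zeta)=(\xi',\zeta')$ and $\|\xi-\xi'\|,\,|\zeta-\zeta'|\le10^{-4}$, then the first half of $\xi$ is within $0.04$ of $w_L$.*
2. *For any fixed accuracy, $\Phi$ can be approximated at points of a fixed grid by a label-independent Boolean circuit of size $\mathrm{poly}(r)$ with membership gates.*

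*Proof.* Define $\Gamma:[-1/4,L]\to[0,1]^{2r}$ by $\Gamma(s)=0$ for $s\le0$ and by linear interpolation between
$$\Gamma(j)=(w_j,w_j),\qquad\Gamma(j+\tfrac12)=(w_{j+1},w_j).$$
The first half of $\Gamma$ equals $w_j$ on $[j-\frac12,j]$, and the second half equals $w_j$ on $[j,j+\frac12]$. So $\|\Gamma(s)-\Gamma(s')\|=1$ when $s-s'$ is a nonzero integer. Also, $\Gamma$ is $2$-Lipschitz, and $\|\Gamma(s)\|\ge1/2$ for $s\ge1/4$.

Let $\mathrm{ramp}_{a,b}$ be $0$ at $a$, $1$ at $b$, linear between them, and constant beyond them. Call $s$ *active* at $(\xi,\zeta)$ if $\zeta=|\zeta|e^{2\pi\mathrm is}\ne0$ and $\Delta:=\|\xi-\Gamma(s)\|<0.04$. At most one $s$ is active. For it, put
$$\kappa=\mathrm{ramp}_{0.04,\,0.03}(\Delta)\cdot\mathrm{ramp}_{1/6,\,1/3}(|\zeta|)\cdot\mathrm{ramp}_{-1/4,\,-1/8}(s)\cdot\mathrm{ramp}_{L,\,L-1/8}(s),$$
$$\varphi=\frac\pi6\big(1-2\,\mathrm{ramp}_{0.01,\,0.02}(\Delta)\big),\qquad\Phi(\xi,\zeta)=\Big(\kappa\Gamma(s),\ 1-\kappa+\kappa e^{\mathrm i(2\pi s+\varphi)}\Big).$$
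If no $s$ is active, put $\kappa=0$ and $\Phi=(0,1)$.

The phase of $\zeta$ is locally $O(1)$-Lipschitz where $|\zeta|\ge1/6$, and $\kappa$ vanishes wherever $s$ ceases to be active. Hence $\Phi$ is $O(1)$-Lipschitz.

For property 2, replace $\zeta$ by a nearby point with rational phase and modulus. The phase tells us which half of $\Gamma(s)$ would be one of the $w_j$. Round that half of $\xi$, test it, and compute its neighbors using Lemma 3.1. The formulas need only these strings, $s\bmod1$, and whether the string is $w_0$ or $w_L$.

For property 1, let $\eta=10^{-4}$. If $\kappa\le0.001$, then $\|\xi\|\le0.0011$ and $|\zeta-1|\le0.0021$. Some $s$ with $|s|\le0.001$ is then active with $\Delta<0.01$, which gives $\kappa=1$, a contradiction. So $\kappa>0.001$ and some $s$ is active.

Comparing $\xi$ with $\xi'$, and taking the imaginary part of $e^{-2\pi\mathrm is}(\zeta'-\zeta)$, gives
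$$\big|\Delta-(1-\kappa)\|\Gamma(s)\|\big|\le\eta,\qquad\big|\kappa\sin\varphi-(1-\kappa)\sin2\pi s\big|\le\eta.\tag{6}$$
If $\kappa=1$, then $\Delta\le\eta$ and $\varphi=\pi/6$, contradicting (6). So $\kappa<1$. We exclude three ranges of $s$.

- *$s\le0$.* Here $\Delta\le\eta$, so $\varphi=\pi/6$. Since $\sin2\pi s\le0$, the second expression in (6) is at least $\kappa/2>\eta$.
- *$0<s\le1/4$.* The point $\zeta'$ lies on a chord of angle at most $2\pi/3$, so $|\zeta|\ge1/2-\eta$. The last three factors of $\kappa$ equal $1$. Thus $\kappa<1$ forces $\Delta>0.03$ and $\varphi=-\pi/6$. Since $\sin2\pi s\ge0$, the second expression is again at least $\kappa/2$.
- *$1/4<s\le L-1/8$.* The first inequality in (6) gives $1-\kappa\le0.1$, so $|\zeta|\ge0.8-\eta$. As before, $\varphi=-\pi/6$. The second expression is at least $0.45-0.1$.

Hence $s>L-1/8$, where the first half of $\Gamma(s)$ is $w_L$. ∎

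### B.3 Proof of Lemma 4.2

A variable with threshold $1/2$ and a fixed input set computes NOR on Boolean inputs. Together with membership variables, this implements any Boolean circuit with membership gates, provided its inputs are Boolean. Each membership gate costs $\sqrt n\,k^{O(1)}$ variables for its literals. A variable whose input set is a uniformly random singleton from a group compares the mean of that group with its threshold.

Rescale the domain of $\Phi$ to $[0,1]^{r'}$, where $r'=2r+2=O(k^2)$. Let $q$ be a large constant integer. We use $qr'$ copies of a circuit that receives a point of the $1/q$-grid and outputs $q$ bits per coordinate, whose mean is within $2/q$ of that coordinate of $\Phi$. Let $\chi_l$ be the mean of all output variables for coordinate $l$, over all copies.

Copy number $e\in[qr']$ obtains its input by comparing each $\chi_l$ with the thresholds
$$\frac1q\Big(j+\frac e{qr'}\Big),\qquad j=0,\dots,q-1.$$
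It uses the fraction of these thresholds that lie below $\chi_l$ as its $l$th input coordinate.

For a fixed $l$, the thresholds of all copies are distinct multiples of $1/(q^2r')$. This spacing exceeds $2\gamma$ for large $n$, since $\gamma\le1/M\le k^{-3}$. In any solution, at most one comparison per coordinate is therefore unconstrained.

So all but a $1/q$ fraction of the copies receive Boolean inputs describing a point within $1/q$ of $\chi$, and these copies compute correctly. Averaging gives $\|\chi-\Phi(\chi)\|=O(1/q)$. For large $q$, Lemma B.1 shows that the first $r$ coordinates of $\chi$ are within $0.04$ of $w_L$.

The decoder takes the same means, rounds them, and reads off the target label. An additional error of $\gamma$ does not change the rounding. The network has $\sqrt n\,k^{O(1)}$ variables. ∎

### B.4 Proof of Lemma 4.3

The algorithm stores the state of the dynamic and simulates its rounds. In each round it draws the owner and type of the item from its tape. Unless this is the gate item of a membership variable, it samples the whole item without knowing the labels.

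Otherwise, the item is determined by $(a,\sigma)\sim P_\Lambda$. Given the state and tape, the outcome is a function $o(a,\sigma)$. There are at most $n+1$ possibilities for the winner, three for the winner's value, and $n+2$ for the price. So $o$ takes at most $n^3$ values.

Let $\mathrm{tv}(z)$ be the total variation distance between the laws of $o$ under $P_z$ and under $U$. By Cauchy–Schwarz and Bessel's inequality,
$$\sum_z\mathrm{tv}(z)^2\le\frac{n^3}4\sum_{o'}\sum_z\mathbb E_U\big[\mathbb I[o=o']\,\psi_z\big]^2\le\frac{n^3}4\sum_{o'}\Pr_U[o=o']=\frac{n^3}4.$$
Thus $H=\{z:\mathrm{tv}(z)>1/(10T)\}$ has at most $25n^3T^2$ elements. This set is determined by the round, the state and the tape.

The algorithm draws $j$ uniformly from $[M]$ and queries the elements of $H$ in a fixed order. If there is a $j$th positive answer, at string $z$, it samples $(a,\sigma)$ from $P_z$. Otherwise it samples from $U$. The resulting law is
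$$\frac1M\Big(\sum_{z\in\Lambda\cap H}P_z+|\Lambda\setminus H|\,U\Big).$$
The outcome is therefore within total variation distance $1/(10T)$ of the true outcome. The algorithm then updates the state as the dynamic would. Coupling the $T$ rounds shows that the simulated and true sequences of multipliers are within total variation distance $1/10$.

In each round the algorithm also applies the decoder to $(2\alpha_{i,t}-1)_{i\in[N]}$ and makes the resulting check query for the target. We pad every round to exactly $25n^3T^2+1$ queries. Besides the state of the dynamic, the algorithm stores a count of positive answers and the index of the selected query, using $k$ bits each. ∎

### B.5 Proof of Theorem 2 and Its Corollaries

We have $k=O(\log T)=O(n^c)$. For a small enough constant $c$ and large $n$, the network of Lemma 4.2 has fewer than $n$ variables, and $k^{16}=o(n)$. Add variables that negate $y_1$ until $N=n-1$. The budgets and the set of possible values do not depend on the labels.

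Since $M=O(k^4S^2)$ and $2^B\le T^{O(1/\log n)}$, the quantity $\epsilon$ of Lemma 4.1 satisfies
$$1/\epsilon=O\big(n^52^{4B}M^4\big),\qquad\text{and hence}\qquad1/\epsilon\le n^6S^8T^{C/\log n}$$
for an absolute constant $C$ and large $n$. When $T\ge(nS)^{32}$ and $3C/\log n\le1/4$, this gives $T\ge\epsilon^{-3}$. The market has at most $1/\iota+3\le T$ distinct values.

Suppose the loss is at most $\epsilon T$ for every labeling. By Lemmas 4.1 and 4.2, the decoder recovers the target label from some round with probability at least $1/2$. By Lemma 4.3, a query algorithm with $S+2k$ bits and at most $26n^3T^3\le2^k/100$ queries finds the target with probability at least $0.4$. Since $W>4((S+2k)+k)$, this contradicts Theorem 1. Some labeling therefore gives loss greater than $\epsilon T$. ∎

*Proof of Corollary 4.1.* Take $T=n^a$ for a large constant integer $a$. Since $32\beta<1$, Theorem 2 applies for large $n$ and gives loss $\Omega(T^{1-8\beta}/n^{6+8A})$. This exceeds $n^AT^{1-\delta}$ once $a(\delta-8\beta)>6+9A$. ∎

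*Proof of Corollary 4.2.* Let $n'=\lceil n^{\varepsilon/100}\rceil$. Give all but $n'$ bidders zero values and budget $1$. These bidders can win only when all bids are zero, which the others observe as an unsold item. The remaining bidders thus form a dynamic with $S=n'^2$ bits.

For large $n$ we have $(n'S)^{32}=n'^{96}\le T\le2^{n'^c}$, and $T^{C/\log n'}$ is bounded by a constant. Theorem 2 gives loss $\Omega(T/n'^{22})$, which exceeds $T/n^\varepsilon$. ∎

### B.6 Proof of Theorem 3

We use the existence theorem of [CKSS22]. Every finite second-price market with positive budgets has multipliers in $[0,1]$ and a division of items among their highest bidders such that items with a positive bid are fully sold, no budget is exceeded, and every bidder with multiplier below $1$ spends its entire budget.

**The dynamic.** Maintain a hypothesis distribution $\widehat F$ on $X$, initially uniform. Take a canonical equilibrium of $\widehat F$, and implement its division by random tie-breaking. Let $q_i(\vec v)\in[0,1]$ be the resulting expected payment of bidder $i$ on item $\vec v$.

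Play this equilibrium for $\tau=\lceil32\epsilon^{-2}\ln(2nT^2)\rceil$ rounds, and average each bidder's payments after rounding them to multiples of $\epsilon/8$. If every average is within $\epsilon/2$ of $\mathbb E_{\widehat F}[q_i]$, keep this equilibrium for the rest of the horizon.

Otherwise, choose a bidder $i$ that fails the test. Let $s\in\{-1,1\}$ be the sign of its observed average minus $\mathbb E_{\widehat F}[q_i]$. Reweight $\widehat F(\vec v)$ by $e^{s\epsilon q_i(\vec v)}$, normalize, and repeat. Commit in any case after $J=\lfloor8\epsilon^{-2}\ln|X|\rfloor+1$ updates.

The hypothesis can be recomputed from the list of pairs $(i,s)$. This list and the payment counters fit in the stated memory.

**Exploration ends quickly.** By Hoeffding's inequality, except with probability $1/T$, all observed averages are within $\epsilon/4$ of their means $\mathbb E_F[q_i]$. The exceptional event adds $O(1)$ to the loss.

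Outside it, Hoeffding's lemma shows that each update changes $\mathrm{KL}(F\,\|\,\widehat F)$ by
$$-s\epsilon\,\mathbb E_F[q_i]+\ln\mathbb E_{\widehat F}[e^{s\epsilon q_i}]\le-\epsilon^2/4+\epsilon^2/8.$$
The divergence starts at no more than $\ln|X|$ and stays nonnegative. So a test passes within $T_0=J\tau$ rounds. If the horizon ends before that, the loss is at most $T_0$.

**Loss after commitment.** The true mean payment of each bidder is now within $\epsilon$ of its payment in the equilibrium of $\widehat F$. Expected overspending is therefore at most $T_0+\epsilon T+\sqrt T$.

Let $\alpha_i$ be the committed multiplier and $\mu=1/\alpha_i-1$. If $\alpha_i<1$, the equilibrium payment is $\rho_i$ and is at most $\alpha_i$, so $\mu\le1/\rho_i$. In each committed round,
$$\big(v_{i,t}-(1+\mu)d_{i,t}\big)_+=u_{i,t}-(1+\mu)c_{i,t}.$$
In each earlier round the left side is at most $1$, and the bidder's utility is nonnegative. Weak duality gives
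$$\mathrm{Regret}_i\le T_0+\mu\Big(T\rho_i-\sum_{t\text{ committed}}c_{i,t}\Big).$$
The expectation of the right side is at most $2T_0+\epsilon T/\rho_i$. ∎
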